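# Sharp Ramsey Bounds for Finite Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ramsey function $\mathsf R_M(k)$ of a finite monoid $M$ is the least length that forces a word over $M$ to contain $k$ consecutive non-empty factors equal to the same idempotent. Jecker proved that $k^L\le \mathsf R_M(k)\le (k|M|^4)^L$, where $L$ is the regular $\mathcal D$-length of $M$. We determine the exact maximum of $\mathsf R_M(k)$ for all values of $|M|$, $L$ and $k$. In particular, $\mathsf R_M(k)\le k^L\big(\frac{|M|+L-1}{2L-1}\big)^{2L-1}$, and this is attained whenever the fraction is an integer. We also prove that $\mathsf R_M(k)/k^L$ converges for every $M$.

We then turn to transition monoids of automata. For the $n\times n$ Boolean matrices the known upper bound was $k^L2^{O(n^4)}$. We show that for every $k\ge2$ the Ramsey function equals $(k+1)^{L}$ up to a factor $2^{O(n\log n)}$.

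## 1 Introduction

Pumping arguments for automata and transducers often need several adjacent factors with the same idempotent behaviour. The resulting complexity bounds depend on the answer to the following question.

> *How long can a word over a finite monoid $M$ be if it does not contain $k$ consecutive non-empty factors that reduce to one and the same idempotent?*

We write $\mathsf R_M(k)$ for the first impossible length. Jecker [4] showed that its growth in $k$ is governed by the *regular $\mathcal D$-length* $L=L(M)$, the size of the largest chain of regular $\mathcal D$-classes of $M$. We find the optimal dependence on $|M|$, and then go further for the two monoids most used in applications.

### 1.1 Examples

The following values of $L$ are taken from [4].

**Max monoid.** $H_n$ is the set $\{1,\dots,n\}$ under $\max$. It has $L=n$.

**Transformation monoid.** $T_n$ consists of the partial functions on $n$ points. It has $L=n+1$.

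**Relation monoid.** $B_n$ consists of the $n\times n$ Boolean matrices. It has $L=\binom n2+n+1$.

### 1.2 Ramsey function

**Related work.** Hall and Sapir [3] solved the extremal problem for $k=1$ in terms of the number of non-idempotent elements, and Loyola [6] treated $k=1$ for regular semigroups. For general $k$, Jecker [4] proved
$$k^L\le \mathsf R_M(k)\le (k|M|^4)^L,$$
together with the exact values $k|G|$ for a group $G$ and $k^n$ for $H_n$. His bound is used in recent work on sequential flows [2] and on indexed languages [7], and we know of no later improvement. Two of our tools, induction along ideals and the colouring of words that stay in one $\mathcal D$-class, come from proofs of Simon's Factorisation Forest Theorem [9, 5, 1].

**Our contributions.** For integers $s\ge t\ge1$, let $P(s,t)$ be the largest product of $t$ positive integers with sum $s$. If $s=qt+r$ with $0\le r<t$, then $P(s,t)=q^{t-r}(q+1)^r\le(s/t)^t$.

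**Theorem 1.** *Let $N\ge L\ge1$ and $k\ge1$. The maximum of $\mathsf R_M(k)$ over the monoids of size $N$ and regular $\mathcal D$-length $L$ is exactly*
$$k^L\cdot P(N+L-1,\,2L-1).$$
*A single commutative monoid attains it for all $k$.*

The cases $L=1$ and $N=L$ give back the values for groups and max monoids. The next result concerns individual monoids: each Ramsey function has a leading coefficient as well as a degree.

**Theorem 2.** *Let $M$ have regular $\mathcal D$-length $L$ and group of units $G$. Then $\mathsf R_M(k)\ge|G|k^L$ for $k\ge1$, and $\mathsf R_M(k)\le(k-2)^L\,\mathsf R_M(3)$ for $k\ge3$. Moreover, $\mathsf R_M(k)/k^L$ converges as $k\to\infty$.*

### 1.3 Transition monoids

The monoids $T_n$ and $B_n$ are far from the worst case of Theorem 1.

**Theorem 3.** *For all $n,k\ge1$, we have $n!\,k^{n+1}\le \mathsf R_{T_n}(k)\le ((n+1)!)^3\,k^{n+1}$.*

**Theorem 4.** *For all $n\ge1$ and $k\ge2$,*
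$$(k-1)^{n+1}(k+1)^{\binom n2}\le \mathsf R_{B_n}(k)\le(2n)^{6n+6}\,k^{n+1}(k+1)^{\binom n2}.$$

Thus $\log \mathsf R_{B_n}(k)=L\log(k+1)+O(n\log n)$, uniformly in $k\ge2$. No smaller error term holds uniformly, since Theorem 2 gives $\mathsf R_{B_n}(k)\ge n!\,k^L$.

| Monoid | Upper bound of [4] | This paper |
|---|---|---|
| worst case of size $N$ | $k^LN^{4L}$ | exactly $k^LP(N+L-1,2L-1)$ |
| $T_n$ | $k^L2^{O(n^2\log n)}$ | $k^L2^{\Theta(n\log n)}$ |
| $B_n$, $k\ge2$ | $k^L2^{O(n^4)}$ | $(k+1)^L2^{\pm O(n\log n)}$ |

For $k=1$ we show that $\mathsf R_{B_n}(1)=2^{\Theta(n^2)}$, but we do not determine the constant in the exponent.

## 2 Definitions and notations

All semigroups are finite, and functions are composed from left to right. We write $[n]=\{1,\dots,n\}$ and $[p,q]=\{p,\dots,q\}$.

**Ramsey decomposition.** A word $u=a_1\dots a_\ell$ over a semigroup $S$ has *positions* $0,\dots,\ell$. For $p<q$ we put $\pi(p,q)=a_{p+1}\cdots a_q$. A *Ramsey $k$-decomposition* is a sequence of positions $p_0<\dots<p_k$ such that all the $\pi(p_{i-1},p_i)$ are the same idempotent. A word without one is *$k$-free*.

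Thus $\mathsf R_S(k)$ is the largest number of positions of a $k$-free word. By multiplying out the letters between chosen positions, we see that any set of more than $\mathsf R_S(k)$ positions contains a Ramsey $k$-decomposition.

For $v=b_1\dots b_\ell$, we write $v\triangleleft w=wb_1w\dots b_\ell w$. The number of positions of $v\triangleleft w$ is the product of those of $v$ and $w$.

**Green's relations.** In a monoid $M$, we write $x\le_{\mathcal R}y$, $x\le_{\mathcal L}y$ and $x\le_{\mathcal D}y$ for $x\in yM$, $x\in My$ and $x\in MyM$ respectively. A $\mathcal D$-class is *regular* if it contains an idempotent. We use three standard facts [8].

- **(G1)** If $x\sim_{\mathcal D}y$ and $x\le_{\mathcal R}y$, then $x\sim_{\mathcal R}y$. The same holds for $\mathcal L$.
- **(G2)** Two idempotents that are both $\mathcal R$-equivalent and $\mathcal L$-equivalent are equal.
- **(G3)** The $\mathcal R$-classes of a $\mathcal D$-class have equal size. If the $\mathcal D$-class is regular, each of them contains an idempotent.

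The *level* of a regular $\mathcal D$-class, and of its elements, is the size of the largest chain of regular classes having it as least member. Levels lie in $[L]$, and distinct comparable regular classes have distinct levels.

From [4] we use that $L(M)$ is the largest $\ell$ such that $H_\ell$ embeds in $M$, and that $\mathsf R_{H_\ell}(k)=k^\ell$.

## 3 Ramsey decompositions

We first treat two basic situations. We then prove Theorems 1, 2 and 3 in turn.

### 3.1 Key lemmas

**Lemma 5.** *Let $I\subseteq I'$ be ideals of $M$ such that $Z=I'\setminus I$ contains no idempotent. Then every product of $|Z|+1$ elements of $I'$ lies in $I$.*

*Proof.* Otherwise all $|Z|+1$ non-empty prefixes reduce to elements of $Z$, and two of them coincide. So $x=xy$ for some $x\in Z$ and $y\in I'$. The idempotent power $e$ of $y$ lies in $I'$, hence in $I$. Then $x=xe\in I$, a contradiction. ∎

**Lemma 6.** *Let $J$ be a regular $\mathcal D$-class. A word of length $k|J|$ whose letters and product lie in $J$ is not $k$-free.*

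*Proof.* Let the word be $a_1\dots a_\ell$. All its non-empty factors reduce to elements of $J$. Choose an idempotent $a_0\sim_{\mathcal R}a_1$, so that $a_0a_1=a_1$, and set $a_{\ell+1}=a_\ell$.

Colour each position $p$ with the element $a_0\cdots a_p$ and the $\mathcal R$-class of $a_{p+1}$. By (G1), the first component lies in the $\mathcal R$-class of $a_0$. By (G3), there are at most $|J|$ colours. Hence some $k+1$ positions share a colour $(x,C)$.

Let $p<q$ be two of them, and let $y=\pi(p,q)$. Then $y\in C$ by (G1). Since $xy=x$, (G1) also gives $y\sim_{\mathcal L}x$, say $y=sx$. So $y^2=sxy=sx=y$. By (G2), this idempotent does not depend on $p$ and $q$. ∎

### 3.2 General setting

**Upper bound.** For $j\in[L]$, let $E_j$ be the union of the regular classes of level $j$. Let $I_j$ be the ideal generated by $E_j\cup\dots\cup E_L$. Then $I_1=M$.

The classes of $E_j$ are $\le_{\mathcal D}$-maximal in $I_j$. So $I_j'=I_j\setminus E_j$ is an ideal or is empty, and its idempotents have level greater than $j$. It follows that $I'_L=\emptyset$. It also follows that, for $j<L$, we have $I_{j+1}\subseteq I'_j$ and the set $Z_j=I'_j\setminus I_{j+1}$ contains no idempotent. We obtain a partition
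$$M=E_1\sqcup Z_1\sqcup E_2\sqcup\dots\sqcup Z_{L-1}\sqcup E_L .$$
With the convention $\mathsf R_\emptyset(k)=1$, we claim that
$$\mathsf R_{I_j}(k)\le k|E_j|\cdot\mathsf R_{I_j'}(k),\qquad \mathsf R_{I'_j}(k)\le(|Z_j|+1)\cdot\mathsf R_{I_{j+1}}(k)\quad(j<L).$$

For the first inequality, take a word over $I_j$ whose length is the right-hand side, and cut it into pieces of length $k|E_j|$. Suppose that a piece reduces to an element of $E_j$. By maximality, its letters lie in the $\mathcal D$-class of that element, and Lemma 6 applies. Otherwise the pieces reduce to a word over $I'_j$ of length $\mathsf R_{I'_j}(k)$, which is not $k$-free. The second inequality follows in the same way from Lemma 5.

Combining these inequalities gives
$$\mathsf R_M(k)\le k^L\prod_{j=1}^{L}|E_j|\prod_{j=1}^{L-1}(|Z_j|+1).$$
The $2L-1$ factors after $k^L$ are positive integers with sum $|M|+L-1$. This proves the upper bound of Theorem 1.

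**Witness.** For $m,g\ge1$, consider the commutative semigroup
$$C(m,g)=\{(i,0):1\le i<m\}\cup\{(m,z):z\in\mathbb Z/g\mathbb Z\},$$
with product $(i,z)(i',z')=(\min(i+i',m),\,z+z')$. It has $m+g-1$ elements, and its only idempotent is $(m,0)$.

With $a=(1,0)$ and $b=(m,1)$, the word $(a^{km-1}b)^{g-1}a^{km-1}$ has $kmg$ positions. It contains fewer than $g$ letters $b$, so a factor reducing to $(m,0)$ contains no $b$ and has length at least $m$. Hence the word is $k$-free.

The *ordinal sum* $S\oplus S'$ is the disjoint union of $S$ and $S'$, with $ss'=s's=s'$ for $s\in S$ and $s'\in S'$. If $w$ is $k$-free over $S$ and $v$ is $k$-free over $S'$, then $v\triangleleft w$ is $k$-free. Indeed, a Ramsey decomposition with idempotent in $S$ lies inside one copy of $w$, and one with idempotent in $S'$ induces a Ramsey decomposition of $v$.

Now choose positive integers $g_1,m_2,g_2,\dots,m_L,g_L$ with sum $N+L-1$ and largest possible product. Let
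$$M=C(1,g_1)\oplus C(m_2,g_2)\oplus\dots\oplus C(m_L,g_L).$$
The first summand is a group, so $M$ is a commutative monoid. It has $N$ elements, and its idempotents form a copy of $H_L$, so $L(M)=L$. The words above give $\mathsf R_M(k)\ge k^LP(N+L-1,2L-1)$. This proves Theorem 1. ∎

### 3.3 Leading coefficient

The next lemma uses the Erdős–Szekeres device of labelling a position by the longest chain ending there. One label per level turns out to be enough.

**Lemma 7.** *For all $a,b\ge1$, we have $\mathsf R_M(ab+2)\le a^L\,\mathsf R_M(b+2)$.*

*Proof.* Fix an $(ab+2)$-free word. Call an idempotent $e$ *centred* at $p$ if $\pi(p',p)=e=\pi(p,p'')$ for some $p'<p<p''$. Two idempotents centred at $p$ are comparable for both $\le_{\mathcal L}$ and $\le_{\mathcal R}$. If they have the same level, they are $\mathcal D$-equivalent, hence equal by (G1) and (G2).

If an idempotent $e$ of level $j$ is centred at $p$, let $h_j(p)$ be the largest number of consecutive factors that reduce to $e$ and end at $p$. One more such factor starts at $p$, so $1\le h_j(p)\le ab$. If there is no such $e$, let $h_j(p)=1$. Colour $p$ with $(\lceil h_j(p)/b\rceil)_{j\in[L]}$, which uses at most $a^L$ colours.

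Suppose that one colour contains a Ramsey decomposition $p_0<\dots<p_{b+2}$, with an idempotent of level $j$. Then $h_j(p_1)<\dots<h_j(p_{b+1})$. These $b+1$ values cannot all have the same $\lceil\cdot/b\rceil$. So each colour has at most $\mathsf R_M(b+2)$ positions. ∎

*Proof of Theorem 2.* The upper bound is Lemma 7 with $b=1$. For any fixed $b$, monotonicity gives
$$\mathsf R_M(k)\le\lceil (k-2)/b\rceil^L\,\mathsf R_M(b+2)\qquad(k\ge3).$$
Hence $\limsup_k\mathsf R_M(k)/k^L\le \mathsf R_M(b+2)/b^L$. Taking the lower limit in $b$ proves convergence.

For the lower bound, take a $k$-free word $w$ with $k^L$ positions over a copy of $H_L$ in $M$. Fix an order on $G$, and order the pairs $(p,g)$ lexicographically, where $p$ is a position of $w$ and $g\in G$. These pairs are the positions of a word in which the factor from $(p,g)$ to $(q,h)$ reduces to $g^{-1}\pi_w(p,q)h$, with $\pi_w(p,p)=1$.

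If $p=q$ and $g\neq h$, this element is a unit different from $1$, so it is not idempotent. A Ramsey decomposition of the new word therefore gives positions $p_0<\dots<p_k$ of $w$ with $\mathcal D$-equivalent values $\pi_w(p_{i-1},p_i)$. These values lie in the copy of $H_L$, so they are equal by (G1) and (G2). This contradicts the choice of $w$. ∎

### 3.4 Transformation monoid

*Proof of Theorem 3.* The lower bound follows from Theorem 2. For the upper bound, add a sink and view the letters as total functions on $m=n+1$ points.

Attach a linear order $<_p$ to each position, starting from an arbitrary $<_0$. To obtain $<_{p+1}$, list the values of the next letter along $<_p$, delete repetitions, and append the remaining points. By induction on $q$, listing the values of $\pi(p,q)$ along $<_p$ without repetitions gives an initial segment of $<_q$. So $\pi(p,q)$ is determined by $<_p$, $<_q$ and its kernel.

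For fixed $p$, the kernels of the $\pi(p,q)$ form a chain of partitions. Extend it to a maximal chain, and colour $p$ with this chain and $<_p$. There are at most
$$c=m!\prod_{j=2}^m\binom j2=\frac{(m!)^2(m-1)!}{2^{m-1}}$$
colours. Between two positions of a given colour, a factor is determined by its rank.

Let $k\ge2$. A word of length $ck^m$ has $k^m+1$ positions of one colour. As in the algorithm of [4] for $H_m$, divide the $k^m$ gaps between them into $k$ equal runs. If some run has larger rank than the whole, repeat inside that run. Ranks lie in $[m]$, so we reach positions $p_0<\dots<p_k$ for which all the $\pi(p_i,p_j)$ have the same rank. These elements are then equal, and they are idempotent because $k\ge2$.

Thus $\mathsf R_{T_n}(k)\le ck^m$ for $k\ge2$. Finally, $\mathsf R_{T_n}(1)\le\mathsf R_{T_n}(2)\le c2^m\le (m!)^3$. ∎

## 4 Ramsey function of the monoid of Boolean matrices

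This section proves Theorem 4.

### 4.1 Upper bound

Fix $k\ge2$ and a $k$-free word $A_1\dots A_\ell$ over $B_n$. Consider the graph on $[0,\ell]\times[n]$ with an edge $(p-1,i)\to(p,j)$ whenever $(A_p)_{ij}=1$. Its *layer* $p$ is $\{p\}\times[n]$. We write $\leadsto$ for reachability by a possibly empty path. Thus $\pi(p,q)_{ij}=1$ if and only if $(p,i)\leadsto(q,j)$.

We split the vertices into $n$ tracks, each of which is a path with occasional breaks. We then give each position a type, and count the positions of each type. Roughly speaking, a pair of tracks contributes a factor $k$ if the type lets them interact, and a factor $1$ otherwise. Summing over types produces the base $k+1$.

**Tracks and blocks.** A *track* $x$ is a map $\tau_x:[0,\ell]\to[n]$, and we write $\langle p,x\rangle=(p,\tau_x(p))$. For $r=0,\dots,n$ we construct vertex-disjoint tracks $1,\dots,r$, a partition of $[0,\ell]$ into intervals called *$r$-blocks*, and a linear order $\preceq$ on $[r]$ for each $r$-block. They satisfy the following conditions.

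- **(B1)** On an $r$-block, each track $d\le r$ is a path.
- **(B2)** If $p\le q$ lie in an $r$-block, $d,d'\le r$ and $\langle p,d\rangle\leadsto\langle q,d'\rangle$, then $d\preceq d'$.
- **(B3)** For $r\geq1$, each $r$-block lies in an $(r-1)$-block and extends its order.

There is a single $0$-block. Given the $r$-blocks, we perform the steps below. For $r=n$ we perform only Step 1.

**Step 1: segments.** Call an interval $[p,q]$ *$r$-covered* if any two vertices of layers $p$ and $q$ that are joined by a path are also joined by a path meeting one of the tracks $1,\dots,r$. An interval containing an $r$-covered interval is $r$-covered, and every interval is $n$-covered.

Cut each $r$-block from left to right into *$r$-segments*. For $r<n$, the segment starting at $s$ is the longest interval $[s,t]$ in the block that is not $r$-covered. It exists because $[s,s]$ is not $r$-covered. For $r=n$, the segments are singletons. In both cases, the union of two consecutive segments of a block is $r$-covered.

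A position $p$ is *$r$-deep* if its $r$-block has at least two segments before, and two after, the segment of $p$. In that case, let $p^{-r}$ be the first position of the second preceding segment, and let $p^{+r}$ be the last position of the second following segment. These notions depend only on the segment of $p$. The intervals $[p^{-r},p]$ and $[p,p^{+r}]$ are $r$-covered and lie in the $r$-block.

**Step 2: the new track.** Let $x=r+1$. For each $r$-segment $[s,t]$, choose vertices of layers $s$ and $t$ that are joined by a path, but by no path meeting tracks $1,\dots,r$. On $[s,t]$, let track $x$ follow a path between them. Then
$$\text{there are no } p\in[s,t] \text{ and } d\le r\text{ with }\langle s,x\rangle\leadsto\langle p,d\rangle\leadsto\langle t,x\rangle.\tag{1}$$

**Step 3: the new blocks.** For $p\in[s,t]$, let $\rho=\rho_x(p)$ be the largest $j<x$ such that $p$ is $j$-deep. Define
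$$\begin{aligned}
U_x(p)&=\{d\le\rho:\langle p,x\rangle\leadsto\langle p^{+\rho},d\rangle\},& F(p)&=\{d\le r:\langle p,x\rangle\leadsto\langle t,d\rangle\},\\
V_x(p)&=\{d\le\rho:\langle p^{-\rho},d\rangle\leadsto\langle p,x\rangle\},& F'(p)&=\{d\le r:\langle s,x\rangle\leadsto\langle p,d\rangle\}.
\end{aligned}$$
If there is no such $j$, set $\rho=0$ and $U_x(p)=V_x(p)=\emptyset$.

The segment $[s,t]$ lies in a single $j$-segment for each $j\le r$, so $\rho$ and $p^{\pm\rho}$ are constant on it. Tracks $1,\dots,x$ are paths on $[s,t]$. Hence $U_x$ and $F$ shrink as $p$ increases, while $V_x$ and $F'$ grow.

The $x$-blocks are the maximal subintervals of $[s,t]$ on which all four sets are constant. Each segment contains at most $4r+1\le4n$ of them.

**Step 4: the new order.** Fix an $x$-block, and let $d,d'\le r$. Suppose that $\langle p,d\rangle\leadsto\langle q,x\rangle$ and $\langle p',x\rangle\leadsto\langle q',d'\rangle$, with all four positions in the block.

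Extending the second path along the tracks shows that $d'\in F(p')=F(q)$ and $d'\in F'(q')=F'(p)$. The first membership gives $\langle p,d\rangle\leadsto\langle t,d'\rangle$, so $d\preceq d'$. The second gives $d\ne d'$, since otherwise
$$\langle s,x\rangle\leadsto\langle p,d\rangle\leadsto\langle q,x\rangle\leadsto\langle t,x\rangle,$$
contradicting (1). We can therefore insert $x$ into the order after all such $d$ and before all such $d'$. This establishes (B1)–(B3) for $x$ and completes the construction.

An $(r+1)$-block lies in an $r$-segment. So if $p$ is both $r$-deep and $\rho$-deep with $\rho\ge r$, then
$$p^{-r}\le p^{-\rho}\le p\le p^{+\rho}\le p^{+r}.\tag{2}$$

**Types.** The *type* of a position $p$ consists of:

- the permutation $x\mapsto\tau_x(p)$;
- the order of the $n$-block of $p$;
- the set $\Delta$ of all $r\in[0,n]$ such that $p$ is $r$-deep;
- the sets $U_x(p)$ and $V_x(p)$ for all $x\in[n]$.

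The type determines each $\rho_x$. For a given type, put
$$\nu_x=|U_x\cup V_x|+(x-1-\rho_x),\qquad \nu=\nu_1+\dots+\nu_n.$$

**Lemma 8.** *The sum of $k^{\nu}$ over all types that occur is at most $(n!)^2\,2^{n+1}n^n(k+1)^{\binom n2}$.*

*Proof.* Fix the permutation, the order and $\Delta$. There are at most $(n!)^22^{n+1}$ ways to do so.

Let $d\in V_x$ and $d'\in U_x$. Then there is a path from track $d$ to track $d'$ inside a $\rho_x$-block, so $d\preceq d'$. Hence $V_x$ is an initial part and $U_x$ a final part of $U_x\cup V_x$, and they share at most one element. A given union thus comes from at most $2x-1$ pairs $(U_x,V_x)$. The sum of $k^{\nu_x}$ over these pairs is at most
$$(2x-1)\,k^{x-1-\rho_x}\sum_{Y\subseteq[\rho_x]}k^{|Y|}\le(2x-1)(k+1)^{x-1}.$$
Multiply over $x\in[n]$, and use $\prod_{x}(2x-1)\le n^n$. ∎

**Track matrices.** For an interval $[p,q]$ in an $r$-block, let $\delta_r[p,q]$ be the $r\times r$ matrix whose $(d,d')$ entry is $1$ if and only if $\langle p,d\rangle\leadsto\langle q,d'\rangle$. By (B1), its diagonal is full, and it grows entrywise with the interval. Its *weight* $w_r([p,q])$ is its number of off-diagonal ones. By (B2), the weight is at most $\binom r2$.

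The next lemma shows that the type and $\delta_r$ together control the whole product.

**Lemma 9.** *Fix a type and $r\in\Delta$. There are Boolean matrices $\beta$ and $\gamma$, of sizes $n\times r$ and $r\times n$, with the following property. If $p$ and $q$ have this type, lie in the same $r$-block and satisfy $p^{+r}\le q^{-r}$, then entrywise*
$$\beta\cdot\delta_r[p^{+r},q^{-r}]\cdot\gamma\;\le\;\pi(p,q)\;\le\;\beta\cdot\delta_r[p,q]\cdot\gamma .$$

*Proof.* Define subsets of $[r]$ by $U^*_x=\{x\}$ for $x\le r$, and $U^*_x=\bigcup_{y\in U_x}U^*_y$ for $x>r$. Define $V^*_x$ from the sets $V_x$ in the same way. Let $\beta_{\tau_x,d}=1$ if and only if $d\in U^*_x$, and let $\gamma_{d,\tau_x}=1$ if and only if $d\in V_x^*$. For $r=0$, both products in the statement are the zero matrix. Note that $r\le\rho_x<x$ whenever $x>r$.

*Second inequality.* Suppose that $\langle p,x\rangle\leadsto\langle q,z\rangle$ with $x>r$, and let $\rho=\rho_x$. The interval $[p,p^{+\rho}]$ is $\rho$-covered, and it lies in $[p,q]$ by (2). So the path can be chosen to meet some track $y\le\rho$ within this interval.

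Track $y$ is a path on $[p,p^{+\rho}]$. Following it forwards gives $y\in U_x$, and following it backwards gives $\langle p,y\rangle\leadsto\langle q,z\rangle$. Since $y<x$, iterating yields $d\in U^*_x$ with $\langle p,d\rangle\leadsto\langle q,z\rangle$. For $x\le r$, this holds with $d=x$. The symmetric argument at $q$ then yields $d'\in V^*_z$ with $\langle p,d\rangle\leadsto\langle q,d'\rangle$, as required.

*First inequality.* We show by induction on $x$ that $\langle t,x\rangle\leadsto\langle p^{+r},d\rangle$ for every $d\in U^*_x$ and every $t\le p^{+r}$ in the $x$-block of $p$. For $x\le r$, this is (B1).

For $x>r$, let $\rho=\rho_x$ and choose $y\in U_x$ with $d\in U_y^*$. Both $U_x(t)$ and $t^{+\rho}$ are constant on the $x$-block, so $\langle t,x\rangle\leadsto\langle p^{+\rho},y\rangle$. The position $p^{+\rho}$ lies in the $\rho$-block of $p$, hence in its $y$-block, and $p^{+\rho}\le p^{+r}$ by (2). The induction hypothesis for $y$ completes the path.

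Taking $t=p$ gives $\langle p,x\rangle\leadsto\langle p^{+r},d\rangle$ for all $d\in U^*_x$. Symmetrically, $\langle q^{-r},d'\rangle\leadsto\langle q,z\rangle$ for all $d'\in V^*_z$. Concatenating paths proves the inequality. ∎

**Lemma 10.** *Let $Q=24n^3k$. At most $Q^{n+1}k^{\nu}$ positions have any given type.*

*Proof.* Let $X$ be the set of positions of this type. We first note that if an interval $W$ lies in an $x$-block that meets $X$, then
$$w_x(W)\le w_{x-1}(W)+\nu_x.\tag{3}$$
Indeed, for each $d<x$, (B2) allows at most one of the entries $(x,d)$ and $(d,x)$ to be $1$. Suppose that one of them is $1$ and that $d\le\rho_x$. Extending the path along track $d$ then shows that $d\in U_x$ or $d\in V_x$.

We now prove, by downward induction on $r$, that every interval $W$ in an $r$-block satisfies
$$|X\cap W|\le Q^{n+1-r}\,k^{\,w_r(W)+\nu_{r+1}+\dots+\nu_n}.\tag{4}$$
The case $r=0$, $W=[0,\ell]$ is the lemma.

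Put $K=4n\,Q^{n-r}k^{\nu_{r+1}+\dots+\nu_n}$. Every interval $W'$ inside an $r$-segment satisfies
$$|X\cap W'|\le Kk^{w_r(W')}.\tag{5}$$
For $r=n$, this holds because $W'$ is a singleton. For $r<n$, split $W'$ among at most $4n$ of the $(r+1)$-blocks, and apply the induction hypothesis and (3).

If $r\notin\Delta$, then $X$ meets at most four segments of each $r$-block, and (4) follows from (5).

Suppose that $r\in\Delta$. Let $f(a)$ be the maximum of $|X\cap W|$ over the intervals of weight at most $a$ that lie in an $r$-block, with $f(-1)=0$. Take such an interval $W$ that meets $X$, and let $\delta$ be its matrix $\delta_r$. Let $p_0=\min (X\cap W)$. Given $p_i$, let $p_{i+1}$ be the first $q\in X\cap W$, if there is one, such that
$$p_i^{+r}\le q^{-r}\qquad\text{and}\qquad\delta_r[p_i^{+r},q^{-r}]=\delta.\tag{6}$$

For $i<j$, monotonicity gives $\delta_r[p_i^{+r},p_j^{-r}]=\delta_r[p_i,p_j]=\delta$. Lemma 9 then gives $\pi(p_i,p_j)=\beta\delta\gamma$. If $p_k$ existed, this common value would be idempotent because $k\ge2$, and we would have a Ramsey $k$-decomposition. So there are at most $k$ positions $p_i$. They divide $X\cap W$ into at most $k$ consecutive groups, each starting at some $p_i$.

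Consider a group with first element $p$ and last element $q$. The intervals $[p,p^{+r}]$ and $[q^{-r},q]$ meet at most six segments in total. By (5), they contain at most $6Kk^a$ elements of $X\cap W$. Any other element of the group lies in $[p^{+r},q^{-r}]$. Since $q$ fails (6), this interval is empty or has weight at most $a-1$. Therefore
$$f(a)\le k\big(f(a-1)+6Kk^a\big).$$
By induction on $a$, we get $f(a)\le6(a+1)Kk^{a+1}$. For $a=w_r(W)$ we have $a+1\le n^2$, and (4) follows. ∎

By Lemmas 8 and 10, the number of positions of our word is at most
$$(24n^3k)^{n+1}(n!)^2\,2^{n+1}n^n(k+1)^{\binom n2}\le(48n^6)^{n+1}k^{n+1}(k+1)^{\binom n2}.$$
Since $48n^6\le(2n)^6$, this proves the upper bound of Theorem 4.

### 4.2 Lower bound

We first build a word that acts only on the last column, and then nest such words. Call a word *strongly $k$-free* if it is $k$-free and none of its non-empty factors reduces to the identity matrix.

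**The last column.** For $V\subseteq[n-1]$ and $\varepsilon\in\{0,1\}$, define $A(V,\varepsilon)\in B_n$ as follows. Its top-left $(n-1)\times(n-1)$ corner is the identity. It has ones at $(i,n)$ for $i\in V$, the entry $\varepsilon$ at $(n,n)$, and zeros elsewhere. Then
$$A(V,\varepsilon)A(V',1)=A(V\cup V',\varepsilon),\qquad A(V,\varepsilon)A(V',0)=A(V',0).$$

Choose a chain of $|V|$ non-empty subsets $V'$ of $V$. The corresponding matrices $A(V',1)$ multiply like $H_{|V|}$, so they yield a strongly $k$-free word $v_V$ with $k^{|V|}$ positions. For $V=\emptyset$, let $v_V$ be the empty word. Taking the subsets in any order, put
$$g_n=v_{[n-1]}\prod_{V\subseteq[n-1]}\big(A(V,0)\,v_V\big)^{k-1}.$$
This word has $k^{n-1}+(k-1)(k+1)^{n-1}$ positions.

A factor of $g_n$ with no letter of the form $A(V,0)$ lies inside one of the words $v_V$. Any other factor reduces to its last letter of that form. Each $A(V,0)$ occurs only $k-1$ times, so $g_n$ is strongly $k$-free.

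**Nesting.** Let $u_1=g_1$. For $n\ge2$, pad each letter of $u_{n-1}$ with a zero row and a zero column to obtain $u'_{n-1}$, and let $u_n=u'_{n-1}\triangleleft g_n$.

**Proof of correctness.** We show by induction that $u_n$ is strongly $k$-free. No letter of $u_n$ has a one at $(n,i)$ with $i<n$, so taking the top-left corner is multiplicative on these letters.

A factor with no padded letter lies in a copy of $g_n$, and its corner is the identity. For any other factor, the corner is the value of a non-empty factor of $u_{n-1}$, so it is not the identity. Hence no non-empty factor of $u_n$ reduces to the identity. Moreover, a Ramsey $k$-decomposition of $u_n$ would either lie in a copy of $g_n$ or induce one of $u_{n-1}$. Both cases are impossible.

Finally, insert $k-1$ identity matrices at every position of $u_n$. The resulting word is still $k$-free, so
$$\mathsf R_{B_n}(k)\ge k\prod_{r=1}^n\big(k^{r-1}+(k-1)(k+1)^{r-1}\big)\ge(k-1)^{n+1}(k+1)^{\binom n2}.$$
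This completes the proof of Theorem 4. ∎

**The case $k=1$.** Theorem 4 gives $\mathsf R_{B_n}(1)\le\mathsf R_{B_n}(2)\le3^{n^2/2+O(n\log n)}$. For a lower bound, let $m=\lfloor n/4\rfloor$. Name the points $a_1,\dots,a_m,c_1,\dots,c_m$, and let $Y$ be the set of the remaining $n-2m$ points. For $Z,Z'\subseteq[m]\times Y$, let $E(Z,Z')$ be the relation consisting of:

- loops at all the $a_i$ and $c_i$, and the edges $a_i\to c_j$ for $i\ne j$;
- the edges $y\to c_i$ for $(i,y)\notin Z$;
- the edges $a_i\to y$ for $(i,y)\in Z'$.

Then $E(Z,Z')E(Z',Z'')=E(Z,Z'')$. List all the subsets as $Z_0,Z_1,\dots$ by non-decreasing size, and take the word with letters $E(Z_{p-1},Z_p)$.

For $p<q$, there is a pair $(i,y)\in Z_q\setminus Z_p$. The square of $\pi(p,q)=E(Z_p,Z_q)$ therefore contains the edge $a_i\to c_i$, which $\pi(p,q)$ lacks. So the word is $1$-free, and $\mathsf R_{B_n}(1)\ge2^{m(n-2m)}=2^{n^2/8-O(1)}$. We leave open the exact constant in this exponent.
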